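\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{\bf\LARGE Integral graphs with prescribed cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A graph is integral when its adjacency matrix has only integer eigenvalues. Integral trees exist in every diameter, but the known infinite families of integral unicyclic graphs have girth $4$ or $6$. In this paper, we prove that every bipartite graph can be made integral, in infinitely many ways, by attaching trees to its vertices. In particular, there are infinitely many integral unicyclic graphs of every even girth. We also prove that for every $c$, only finitely many connected non-bipartite graphs of cyclomatic number $c$ are integral. Thus a connected graph yields infinitely many integral graphs by attaching trees if and only if it is bipartite.
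\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. For a graph $G$, we write $A(G)$ for its adjacency matrix and $\varphi(G)$ for the polynomial $\det(xI-A(G))$. By the {\sl eigenvalues} of $G$ we mean those of $A(G)$, and $G$ is {\sl integral} when each of them is an integer. The {\sl cyclomatic number} of a connected graph with $n$ vertices and $m$ edges is $m-n+1$. It is $0$ for trees and $1$ for {\sl unicyclic} graphs. To {\sl attach} a rooted tree at a vertex $v$ is to add a new copy of the tree together with an edge from $v$ to its root. A graph which arises from $H$ by attaching finitely many rooted trees at vertices of $H$ is called a {\sl tree extension} of $H$. It has exactly the same cycles as $H$.

Harary and Schwenk \cite{har} asked which graphs are integral; see \cite{sur} for a survey. Among sparse graphs, trees have received the most attention. Csikv\'{a}ri \cite{csi} constructed integral trees of all even diameters, and Ghorbani, Mohammadian and Tayfeh-Rezaie \cite{gmt} glued his trees together to obtain all odd diameters. Much less is known once a cycle is present. The only integral cycles are $C_3$, $C_4$ and $C_6$, and a computer search up to $21$ vertices found just three further integral unicyclic graphs, see \cite{bms1}. Omidi \cite{omi} determined the integral graphs with at most two cycles which do not have the eigenvalue $0$. Braga, Del-Vecchio and Rodrigues \cite{bdr} took up the open question of which unicyclic graphs are integral and found three infinite families, all of girth $4$. Recently, Braga, Moraes and Santos constructed an infinite family of girth $6$ \cite{bms1} and proved that $C_3$ is the only integral unicyclic graph of odd girth \cite{bms2}. We know of no earlier example of girth more than $6$, and of no earlier finiteness theorem for the non-bipartite integral graphs of an arbitrary cyclomatic number.

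In this paper, we show that every bipartite graph has infinitely many integral tree extensions. Together with \cite{bms2}, this settles which cycles occur in integral unicyclic graphs. In the opposite direction, we show that there are only finitely many connected non-bipartite integral graphs of any given cyclomatic number. The construction rests on the idea of \cite{gmt}: when Csikv\'{a}ri's trees are joined together, the characteristic polynomial is a product of known factors and one remaining factor, which depends on the number of copies used. We use so many different trees that this last factor can be prescribed, and no Diophantine equation is left to solve.

\section{Csikv\'{a}ri's trees}

In this section, we associate a rational function with each rooted tree and show that the functions coming from Csikv\'{a}ri's trees have a large supply of sums.

For a graph $G$, put $R_G=(xI-A(G))^{-1}$. Suppose that $G$ is bipartite and that $S$ is a subset of one of its two parts, with characteristic vector $s$. We define
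\begin{equation}\label{h}
h_{G,S}(y)=s^{\top}\big(yI-A(G)^2\big)^{-1}s=\sum_{j\geqslant0}\frac{s^{\top}A(G)^{2j}s}{y^{j+1}}.
\end{equation}
This rational function has only simple poles, all of them nonnegative, and its expansion at infinity has integer coefficients. It is additive over disjoint unions. No walk of odd length has both ends in $S$, and so
\begin{equation}\label{hR}
s^{\top}R_Gs=x\,h_{G,S}(x^2).
\end{equation}
If $T$ is a rooted tree and $S$ consists of its root, then we write $h_T$ for $h_{T,S}$, and $T'$ for the forest $T-S$. By Cramer's rule, $\varphi(T')/\varphi(T)=x\,h_T(x^2)$.

In view of (\ref{hR}), the next lemma is the usual Schur complement formula for the determinant and the inverse of a bordered matrix.

\begin{lem}\label{schur}
Let $G$, $S$ and $s$ be as above, let $F=1-h_{G,S}$, and let $G^+$ be obtained from $G$ by adding a vertex with neighborhood $S$. Then $\varphi(G^+)=xF(x^2)\varphi(G)$ and
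$$R_{G^+}=\begin{pmatrix}R_G&0\\0&0\end{pmatrix}+\frac{1}{xF(x^2)}\begin{pmatrix}R_Gs\\1\end{pmatrix}\begin{pmatrix}R_Gs\\1\end{pmatrix}^{\!\top}.$$
\end{lem}

Let $r_1<\cdots<r_n$ be positive integers. The rooted trees $C(r_1,\ldots,r_n)$ of \cite{csi} are defined as follows. The tree $C(\,)$ is a single vertex, and $C(r_1)$ is the star with $r_1$ leaves, rooted at its center. For $n\geqslant2$, one attaches $r_n-r_{n-1}$ copies of $C(r_1,\ldots,r_{n-1})$ at the root of $C(r_1,\ldots,r_{n-2})$ and keeps this root. The following lemma restates the factorizations found in \cite{csi} and \cite[Section 2]{gmt}. We include the short proof.

\begin{lem}\label{csi}
Let $m\geqslant0$ and let $0\leqslant p_0<z_1<p_1<\cdots<z_m<p_m$ be perfect squares. Then there is an integral rooted tree $T$ with
$$h_T(y)=\frac{(y-z_1)\cdots(y-z_m)}{(y-p_0)(y-p_1)\cdots(y-p_m)}.$$
\end{lem}

\begin{proof}
Write $T_n=C(r_1,\ldots,r_n)$ and $h_n=h_{T_n}$. By Lemma \ref{schur}, a rooted tree $T$ satisfies $1/(yh_T)=1-\sum_Bh_B$, where $B$ runs over the branches at the root. Hence $h_0=1/y$, $h_1=1/(y-r_1)$ and
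$$\frac{1}{yh_n}=\frac{1}{yh_{n-2}}-(r_n-r_{n-1})h_{n-1}$$
for $n\geqslant2$. Dividing by $h_{n-1}$, we find by induction that $1/(yh_nh_{n-1})=y-r_n$ for $n\geqslant1$. Therefore,
$$h_n=h_{n-2}\,\frac{y-r_{n-1}}{y-r_n}$$
for $n\geqslant2$. Moreover, $\varphi(T_n)=\varphi(T_n')/(xh_n(x^2))$ and each component of $T_n'$ is some $T_j$ with $j<n$. So, by induction, the eigenvalues of $T_n$ lie in $\{0,\pm\sqrt{r_1},\ldots,\pm\sqrt{r_n}\}$. Now take $T=C(p_0,z_1,p_1,\ldots,z_m,p_m)$ if $p_0>0$, and $T=C(z_1,p_1,\ldots,z_m,p_m)$ if $p_0=0$.
\end{proof}

Let $P=\{p_0,\ldots,p_m\}$ be a set of perfect squares with $p_0<\cdots<p_m$, and let $D(y)=\prod_{i=0}^m(y-p_i)$. We denote by $L(P)$ the additive group of all functions $g/D$ with $g\in\mathbb{Z}[y]$ and $\deg g\leqslant m$. The additive structure of the functions $h_T$ was used by Salez \cite{sal} to realize all totally real algebraic integers as eigenvalues of trees. The next lemma is in a similar spirit, but it is an identity of functions and involves integral trees only.

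\begin{lem}\label{key}
Assume that $\sqrt{p_i}-\sqrt{p_{i-1}}\geqslant4$ for $i=1,\ldots,m$. Then there is a constant $K$ with the following property. If $f\in L(P)$ has residue at least $K$ at every point of $P$, then $f=h_{T_1}+\cdots+h_{T_t}$ for some integral rooted trees $T_1,\ldots,T_t$, not necessarily distinct.
\end{lem}

\begin{proof}
Fix $i\geqslant1$ and put $a=\sqrt{p_{i-1}}+1$. The three squares $a^2$, $(a+1)^2$, $(a+2)^2$ lie strictly between $p_{i-1}$ and $p_i$. Their consecutive differences $2a+1$ and $2a+3$ are coprime. So, as $z_i$ runs over these three squares, the polynomials $y-z_i$ generate the group $\mathbb{Z}+\mathbb{Z}y$. It follows that the $3^m$ products $(y-z_1)\cdots(y-z_m)$ generate the group of all integer polynomials of degree at most $m$. By Lemma \ref{csi}, $L(P)$ is thus generated by functions $h_T$ with $T$ integral.

Let $L_0$ be the subgroup of $L(P)$ generated by the functions $1/(y-p_i)$. Both groups are free of rank $m+1$, so $L(P)/L_0$ is finite. In a finite group, the inverse of an element is a positive multiple of it. Hence every coset of $L_0$ contains a sum of functions $h_T$ with $T$ integral. Choose one such sum in each coset, and let $K$ be the largest residue of the chosen sums at the points of $P$.

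Let $f$ be as in the statement and let $f_0$ be the sum chosen in its coset. Then $f-f_0=\sum_ik_i/(y-p_i)$, where the $k_i$ are nonnegative integers. By the case $m=0$ of Lemma \ref{csi}, each $1/(y-p_i)$ is itself of the form $h_T$ with $T$ integral. The assertion follows.
\end{proof}

\section{Bipartite graphs}

In this section, we construct integral tree extensions of an arbitrary bipartite graph $H$. The vertices of $H$ are added one by one, and at each step the new vertex receives trees which restore integrality.

Let $v_1,\ldots,v_n$ be the vertices of $H$, where $n\geqslant1$. For $0\leqslant k\leqslant n$, let $H_k$ be the subgraph induced by $v_1,\ldots,v_k$ and put $q_k=2^{n-k+1}$. We construct a tree extension $G_k$ of $H_k$ such that
\begin{itemize}
\item[(a)] $G_k$ is integral;
\item[(b)] for all $u,w\in\{v_1,\ldots,v_k\}$, every pole of the $(u,w)$-entry of $R_{G_k}$ is an integer multiple of $q_k$.
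\end{itemize}
We start with the graph $G_0$ having no vertices, for which $\varphi(G_0)=1$.

Let $1\leqslant k\leqslant n$ and assume that $G_{k-1}$ has been constructed. Let $S$ be the set of neighbors of $v_k$ among $v_1,\ldots,v_{k-1}$. A bipartition of $H$ gives a bipartition of $G_{k-1}$ in which $S$ lies in one part. So $h=h_{G_{k-1},S}$ is defined. By (\ref{hR}) and (b), there is an $m\geqslant1$ such that all poles of $h$ belong to
$$P=\{p_0,\ldots,p_m\},\qquad\text{where }p_i=(iq_{k-1})^2.$$
Let $D(y)=\prod_{i=0}^m(y-p_i)$. Since the poles of $h$ are simple, $Dh$ is a polynomial. By (\ref{h}), it has integer coefficients and degree at most $m$. Thus $h\in L(P)$.

Note that $q_{k-1}=2q_k\geqslant4$. For an integer multiple $M>0$ of $q_k$, we set
$$Z(y)=\prod_{i=1}^m\big(y-(2i-1)^2q_k^2\big)\qquad\text{and}\qquad F(y)=\frac{(y-M^2)Z(y)}{D(y)}.$$
The numerator and the denominator of $F$ are monic integer polynomials of degree $m+1$, so $1-F-h\in L(P)$. The residue of this function at $p_i$ is
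$$(M^2-p_i)\frac{Z(p_i)}{D'(p_i)}-\operatorname{Res}_{p_i}h.$$
The zeros of $Z$ strictly interlace those of $D$, so $Z(p_i)$ and $D'(p_i)$ both have the sign $(-1)^{m-i}$. Hence all these residues tend to infinity with $M$. By Lemma \ref{key}, for every sufficiently large $M$ there are integral rooted trees $T_1,\ldots,T_t$ such that
\begin{equation}\label{sum}
1-\big(h+h_{T_1}+\cdots+h_{T_t}\big)=F.
\end{equation}

Let $G$ be the disjoint union of $G_{k-1},T_1,\ldots,T_t$. We define $G_k$ by adding the vertex $v_k$ to $G$ and joining it to the vertices of $S$ and to the roots of $T_1,\ldots,T_t$. This is a tree extension of $H_k$. The neighbors of $v_k$ lie in one part of a suitable bipartition of $G$. So Lemma \ref{schur} and (\ref{sum}) yield
\begin{equation}\label{phi}
\varphi(G_k)=\frac{x(x^2-M^2)Z(x^2)}{D(x^2)}\,\varphi(G_{k-1})\prod_{i=1}^t\varphi(T_i).
\end{equation}
Each factor of the numerator has only integer zeros, which proves (a).

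To prove (b), we use the second formula of Lemma \ref{schur}, with $s$ the characteristic vector of the neighborhood of $v_k$. The matrix $R_G$ is block diagonal and has $R_{G_{k-1}}$ as a block. Thus, for $u\in\{v_1,\ldots,v_{k-1}\}$, the $u$-entry of $R_Gs$ is the sum of the $(u,w)$-entries of $R_{G_{k-1}}$ over $w\in S$. Consequently, a pole of one of the entries in (b) is either a multiple of $q_{k-1}$ or a zero of $xF(x^2)$. In both cases it is a multiple of $q_k$. This completes the construction.

In the last step, $M$ may be any sufficiently large even integer. By (\ref{phi}), $M$ is an eigenvalue of $G_n$ whenever $M^2>p_m$. So the graphs $G_n$ have unbounded eigenvalues, and we have established the following theorem.

\begin{thm}\label{bip}
Every bipartite graph with at least one vertex has infinitely many integral tree extensions.
\end{thm}

Taking for $H$ the union of $c$ cycles of length $g$ with a single common vertex, we obtain the first statement below. The second one then follows from the theorem of \cite{bms2} that $C_3$ is the only integral unicyclic graph of odd girth.

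\begin{cor}
For every $c\geqslant1$ and every even $g\geqslant4$, there are infinitely many connected integral graphs of cyclomatic number $c$ and girth $g$. An integral unicyclic graph of girth $g\geqslant3$ exists if and only if $g=3$ or $g$ is even.
\end{cor}

\section{Closed walks of odd length}

In this section, we give two descriptions of the number of closed walks of odd length in a graph with few cycles. They will be compared in the next section. Throughout, $G$ is a connected graph of cyclomatic number $c\geqslant1$, $\lambda$ is its largest eigenvalue, $A=A(G)$ and $W_n=\operatorname{tr}A^n$.

Let $\nu(a)$ be the multiplicity of $a$ as an eigenvalue of $G$ minus that of $-a$. For odd $n$, we have $W_n=\sum_{a>0}\nu(a)a^n$. The first lemma says that this sum is short when $G$ is integral. The asymmetry of the spectrum is also the tool used for unicyclic graphs in \cite{bms2}.

\begin{lem}\label{asym}
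If $G$ is integral, then $\sum_{a>0}|\nu(a)|\leqslant8c$.
\end{lem}

\begin{proof}
Color a spanning tree of $G$ properly with the colors $\pm1$, and let $\Delta$ be the diagonal matrix of the colors. Then $A+\Delta A\Delta=2B$, where $B$ is the adjacency matrix of the monochromatic edges of $G$. There are at most $c$ such edges. Let $\lambda_1\geqslant\cdots\geqslant\lambda_N$ be the eigenvalues of $A$. Those of $-\Delta A\Delta$ are $-\lambda_N\geqslant\cdots\geqslant-\lambda_1$.

The Hoffman--Wielandt inequality \cite{hw} states that $\sum_i(\lambda_i(X)-\lambda_i(Y))^2\leqslant\operatorname{tr}(X-Y)^2$ for real symmetric matrices $X,Y$ with eigenvalues listed in non-increasing order. It gives
$$\sum_{i=1}^N(\lambda_i+\lambda_{N+1-i})^2\leqslant\operatorname{tr}(2B)^2\leqslant8c.$$
The summands are integers, so the two lists differ in at most $8c$ positions. Hence $\sum_{a\in\mathbb{Z}}|\nu(a)|\leqslant16c$, and the result follows from $\nu(-a)=-\nu(a)$.
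\end{proof}

Let $H$ be the graph left after repeatedly deleting vertices of degree $1$ from $G$. For a vertex $v$ of $H$, let $T_v$ be the tree containing $v$ in the forest obtained from $G$ by deleting the edges of $H$. We denote by $W_{n,\ell}$ the number of closed walks of length $n$ in $G$ having exactly $\ell$ steps along edges of $H$. These $\ell$ steps form a closed walk in $H$, and the other steps form closed walks in the trees $T_v$. So, for odd $n$, we have $W_n=\sum_\ell W_{n,\ell}$, and $W_{n,\ell}=0$ unless $\ell$ is odd and $\ell\geqslant3$.

\begin{lem}\label{walk}
Let $n$ be odd and $0\leqslant\ell\leqslant n$. Then
\begin{itemize}
\item[{\rm(i)}] $W_{n,\ell}\leqslant c(2cn)^\ell\lambda^{n-\ell}$;
\item[{\rm(ii)}] $W_{n+2,\ell}\leqslant\lambda^2\,\dfrac{(n+2)(n+\ell)}{n(n-\ell+2)}\,W_{n,\ell}$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $\ell$ is odd and $n=\ell+2m$. Let $\omega_v(j)$ be the number of closed walks of length $2j$ at $v$ in $T_v$. We have $\omega_v(j)=\|A(T_v)^je_v\|^2$, where $e_v$ is the unit vector at $v$, and $A(T_v)$ has spectral norm at most $\lambda$. So
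\begin{equation}\label{omega}
\omega_v(0)=1\qquad\text{and}\qquad\omega_v(j+1)\leqslant\lambda^2\omega_v(j).
\end{equation}
For a closed walk $w$ of length $\ell$ in $H$, with successive vertices $w_1,\ldots,w_\ell$, put
$$\sigma_w(m)=\sum_{m_1+\cdots+m_\ell=m}\omega_{w_1}(m_1)\cdots\omega_{w_\ell}(m_\ell).$$
Then $\sum_w\sigma_w(m)$ is the number of those walks counted by $W_{n,\ell}$ whose last step lies in $H$. By cyclic symmetry, they form the fraction $\ell/n$ of all the walks counted by $W_{n,\ell}$. Therefore,
\begin{equation}\label{count}
W_{n,\ell}=\frac{n}{\ell}\sum_w\sigma_w(m).
\end{equation}

All degrees in $H$ are at least $2$ and $\sum_v(\deg_Hv-2)=2c-2$, so they are at most $2c$. Fix a spanning tree of $H$ and choose an end of each of the $c$ remaining edges. A closed walk of odd length uses one of these edges and so visits a chosen vertex. Hence (\ref{count}) has at most $\ell c(2c)^\ell$ terms. By (\ref{omega}), each term is at most $\binom{m+\ell-1}{\ell-1}\lambda^{2m}\leqslant n^{\ell-1}\lambda^{n-\ell}$. This proves (i).

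For (ii), we multiply each term of $\sigma_w(m+1)$ by the sum of its $\ell$ indices, shift the indices and apply (\ref{omega}). We find that
\begin{align*}
(m+1)\sigma_w(m+1)&=\sum_{m_1+\cdots+m_\ell=m}\;\sum_{i=1}^\ell(m_i+1)\,\omega_{w_i}(m_i+1)\prod_{j\neq i}\omega_{w_j}(m_j)\\
&\leqslant\lambda^2(m+\ell)\sigma_w(m).
\end{align*}
Since $(m+\ell)/(m+1)=(n+\ell)/(n-\ell+2)$, the assertion follows from (\ref{count}).
\end{proof}

\section{Non-bipartite graphs}

Let $G$ be a connected non-bipartite integral graph of cyclomatic number $c$, and keep the notation of the previous section. Our aim is to bound $\lambda$ in terms of $c$. Arguing by contradiction, we assume that $\lambda$ is sufficiently large in terms of $c$. We will find an odd $n$ for which integrality forces $W_{n+2}/W_n$ to be slightly larger than Lemma \ref{walk} allows. All constants implied by the $O$-notation depend on $c$ only.

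Put $\rho=8c$. Let $a_1>\cdots>a_r$ be the positive integers $a$ with $\nu(a)\neq0$, and write $\nu_i=\nu(a_i)$. Since $G$ is connected and not bipartite, $-\lambda$ is not an eigenvalue of $G$, by the Perron--Frobenius theorem. So $a_1=\lambda$. By Lemma \ref{asym}, $r\leqslant\sum_i|\nu_i|\leqslant\rho$. With $\xi_i=a_i/\lambda-1$, we have $0=\xi_1>\cdots>\xi_r>-1$ and
\begin{equation}\label{spec}
\frac{W_N}{\lambda^N}=\sum_{i=1}^r\nu_i(1+\xi_i)^N
\end{equation}
for odd $N$. For $1\leqslant s\leqslant r$ and $j\geqslant0$, define
$$\beta_{s,j}=\sum_{i=1}^s\nu_i\xi_i^{\,j}\qquad\text{and}\qquad b_s=\max_{0\leqslant j<s}|\beta_{s,j}|,$$
where $0^0=1$. Note that $\lambda^j\beta_{s,j}$ is an integer. Also $b_s>0$, since the Vandermonde matrix of $\xi_1,\ldots,\xi_s$ is nonsingular.

We first choose $n$. Consider the numbers
\begin{equation}\label{list}
|\xi_i|\quad(1\leqslant i\leqslant r)\qquad\text{and}\qquad|\beta_{s,j}|/b_s\quad(0\leqslant j<s\leqslant r).
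\end{equation}
There are at most $\tau=\rho^2+\rho$ of them. Set $E=2\rho+4$ and $\delta=1/(2(\rho+3)(2E)^\tau)$. Take an odd integer $n_0$ with $\lambda^\delta\leqslant n_0\leqslant\lambda^{2\delta}$, and let $n_t=n_0^{(2E)^t}$ for $t=0,\ldots,\tau$. The $\tau+1$ open intervals $(n_t^{-E},n_t^{-1/2})$ are pairwise disjoint, so one of them contains none of the numbers (\ref{list}). We thus have an odd integer $n$ such that
\begin{equation}\label{n}
\lambda^\delta\leqslant n\leqslant\lambda^{1/(\rho+3)}
\end{equation}
and each number in (\ref{list}) is either at most $n^{-E}$ or at least $n^{-1/2}$. In particular, $n$ is large in terms of $c$.

Let $s$ be the largest index with $|\xi_s|\leqslant n^{-E}$, and write $\beta_j=\beta_{s,j}$ and $b=b_s$. Let $k$ be the largest index less than $s$ with $|\beta_k|\geqslant bn^{-1/2}$, and put $\beta=|\beta_k|$. Since $\lambda^k\beta$ is a positive integer, we have
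\begin{equation}\label{beta}
k<\rho,\qquad\beta\geqslant\lambda^{-k},\qquad b\leqslant n^{1/2}\beta.
\end{equation}

Now let $N\in\{n,n+2\}$. By (\ref{spec}) and the binomial theorem,
$$\frac{W_N}{\lambda^N}=\sum_{j\geqslant0}\binom{N}{j}\beta_j+\sum_{i>s}\nu_i(1+\xi_i)^N.$$
We show that everything on the right, except the terms with $j\leqslant k$, is $O(\beta n^{-3})$.

For $i>s$, we have $\xi_i\leqslant-n^{-1/2}$. So the last sum has absolute value at most $\rho e^{-\sqrt{n}}$. This is $O(\beta n^{-3})$, because $\beta\geqslant\lambda^{-\rho}\geqslant n^{-\rho/\delta}$.

For $k<j<s$, the choice of $k$ and $n$ gives $|\beta_j|\leqslant bn^{-E}$. These terms contribute $O(bn^{\rho-E})=O(\beta n^{-3})$.

For $j\geqslant s$, write $\prod_{i=1}^s(X-\xi_i)=X^s-\sum_{t=1}^se_tX^{s-t}$, so that $\beta_j=\sum_{t=1}^se_t\beta_{j-t}$. Here
$$\sum_{t=1}^s|e_t|\leqslant(1+n^{-E})^s-1\leqslant\varepsilon,\qquad\text{where }\varepsilon=2\rho n^{-E}<1.$$
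By induction, $|\beta_j|\leqslant b\,\varepsilon^{\lfloor j/s\rfloor}$ for all $j\geqslant0$. Grouping the terms according to $u=\lfloor j/s\rfloor$, we get
$$\sum_{j\geqslant s}\binom{N}{j}|\beta_j|\leqslant\rho bN^\rho\sum_{u\geqslant1}(N^\rho\varepsilon)^u=O(bn^{2\rho-E})=O(\beta n^{-3}),$$
as claimed.

We turn to the other description of $W_N$. Put $U_{N,\ell}=W_{N,\ell}/\lambda^N$. By Lemma \ref{walk}(i), (\ref{n}) and (\ref{beta}),
$$\sum_{\ell>k}U_{N,\ell}\leqslant c\sum_{\ell>k}\Big(\frac{2cN}{\lambda}\Big)^{\ell}=O\Big(\frac{n^{k+1}}{\lambda^{k+1}}\Big)=O\Big(\frac{\beta n^{\rho}}{\lambda}\Big)=O(\beta n^{-3}).$$
Combining the two descriptions, we arrive at
\begin{equation}\label{main}
\sum_{\ell\leqslant k}U_{N,\ell}=\sum_{j\leqslant k}\binom{N}{j}\beta_j+O(\beta n^{-3})\qquad\text{for }N=n,\,n+2.
\end{equation}
Since $|\beta_j|\leqslant n^{1/2}\beta$ for $j<k$, it follows that
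\begin{equation}\label{lead}
\sum_{\ell\leqslant k}U_{n,\ell}=\binom{n}{k}\beta_k+O(\beta n^{k-1/2}).
\end{equation}
The right side of (\ref{lead}) is nonzero and has the sign of $\beta_k$. The left side is nonnegative and vanishes if $k<3$. Hence $\beta_k=\beta$ and $k\geqslant3$.

Next we compare the two equations in (\ref{main}). For $0\leqslant j\leqslant k$, set
$$\gamma_j=\frac{(n+2)(n+j)}{n(n-j+2)}\qquad\text{and}\qquad\eta_j=\frac{(n+2)(n+1)}{(n-j+2)(n-j+1)}.$$
Then $U_{n+2,j}\leqslant\gamma_jU_{n,j}$ by Lemma \ref{walk}(ii), while $\binom{n+2}{j}=\eta_j\binom{n}{j}$. Both $\gamma_j$ and $\eta_j$ are $1+O(1/n)$. Moreover, $\gamma_k-\gamma_j\geqslant1/n$ for $j<k$, and
$$\eta_k-\gamma_k=\frac{(n+2)k(k-1)}{n(n-k+1)(n-k+2)}\geqslant\frac{1}{n^2}.$$
Multiply (\ref{main}) for $N=n$ by $\gamma_k$ and subtract (\ref{main}) for $N=n+2$. The above inequalities yield
\begin{equation}\label{diff}
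\frac{1}{n}\sum_{\ell<k}U_{n,\ell}+\frac{1}{n^2}\binom{n}{k}\beta\leqslant\sum_{j<k}(\gamma_k-\eta_j)\binom{n}{j}\beta_j+O(\beta n^{-3}).
\end{equation}

We use (\ref{diff}) twice. Its right side is $O(\beta n^{k-3/2})$, so $\sum_{\ell<k}U_{n,\ell}=O(\beta n^{k-1/2})$. Hence, by (\ref{lead}) and Lemma \ref{walk}(i),
$$\frac12\binom{n}{k}\beta\leqslant U_{n,k}\leqslant c\Big(\frac{2cn}{\lambda}\Big)^k,$$
and therefore $\beta=O(\lambda^{-k})$. For $j<k$, the integer $\lambda^j\beta_j$ now satisfies
$$|\lambda^j\beta_j|\leqslant\lambda^{k-1}n^{1/2}\beta=O(n^{1/2}/\lambda),$$
so it is $0$ by (\ref{n}). Thus the sum on the right side of (\ref{diff}) vanishes, and (\ref{diff}) gives $\binom{n}{k}=O(1/n)$. This is the desired contradiction.

So $\lambda$ is bounded in terms of $c$. The degrees in $G$ are at most $\lambda^2$. The diameter of $G$ is less than its number of distinct eigenvalues \cite[Chapter 1]{bh}, and this number is at most $2\lambda+1$. Hence the order of $G$ is bounded in terms of $c$, and we have the following theorem.

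\begin{thm}\label{fin}
For every $c$, there are only finitely many connected non-bipartite integral graphs of cyclomatic number $c$.
\end{thm}

One cannot replace the cyclomatic number in Theorem \ref{fin} by the number of edges which must be deleted to get a bipartite graph. Indeed, the graph formed by $m$ triangles on a common edge becomes bipartite when that edge is deleted. Its eigenvalues lie in $\{-1,0,\frac12(1\pm\sqrt{8m+1})\}$, so it is integral whenever $8m+1$ is a perfect square. We also note that our proof gives a very large bound and does not list the exceptional graphs for $c\geqslant2$.

A tree extension of a connected graph is connected and has the same cycles and the same cyclomatic number. Thus Theorems \ref{bip} and \ref{fin} combine to give our final result.

\begin{thm}
A connected graph has infinitely many integral tree extensions if and only if it is bipartite.
\end{thm}

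\end{document}
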